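# The exponential map of a $C^{1,1}$ metric and its inverse from one contraction estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof that the exponential map of a $C^{1,1}$ pseudo-Riemannian metric is a bi-Lipschitz homeomorphism near the origin. The map and its inverse are built by the same construction, and one inequality shows that both exist and are 2-Lipschitz. The only tool beyond calculus is Banach's fixed point theorem.

## 1. Introduction

Let $g$ be a pseudo-Riemannian metric of class $C^{1,1}$, meaning that its first derivatives are locally Lipschitz. Its Christoffel symbols are then locally Lipschitz. So geodesics are determined by their initial data, and $\exp_p(v)=\gamma_v(1)$ is defined as usual. We prove the following theorem of Kunzinger, Steinbauer and Stojković [3, Theorem 2.1].

**Theorem 1.** *Let $M$ be a smooth manifold with a $C^{1,1}$ pseudo-Riemannian metric, and let $p\in M$. There are open neighborhoods $U$ of $0\in T_pM$ and $V$ of $p\in M$ such that $\exp_p:U\to V$ is a bi-Lipschitz homeomorphism.*

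As in [3], distances are measured in a chart at $p$. The choice of chart is immaterial, since changes of chart are locally bi-Lipschitz.

### Previous results

The classical proof for $C^2$ metrics uses the inverse function theorem. It does not apply here, because ODE theory only makes $\exp_p$ Lipschitz.

* **Whitehead** [7] proved local injectivity for Lipschitz connections, using Picard's theorem on two-point boundary value problems. By invariance of domain, $\exp_p$ is then a homeomorphism near $0$.
* **Kunzinger, Steinbauer and Stojković** [3] proved Theorem 1. They mollify the metric and establish uniform Jacobi field estimates, following Chen and LeFloch [1]. They then obtain uniform injectivity by lifting paths and homotopies, pass to the limit, and apply invariance of domain.
* **Minguzzi** [5, Theorem 3] independently proved Theorem 1, more generally for Lipschitz sprays and with a variable base point. Through an analysis of the Picard–Lindelöf approximations he establishes, in turn, existence of geodesics, Lipschitz dependence on initial data, and strong differentiability of $\exp$ at the zero section [5, §§2.1–2.3]. He then applies Leach's inverse function theorem [4].

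Minguzzi's is the simplest earlier proof that I know. See [6] for a survey of the subject.

### What is new

The contribution is the proof. It rests on the observation that, for a curve $z:[0,1]\to\mathbb R^n$ starting at $0$, the two vectors
$$z'(0)\qquad\text{and}\qquad z(1)=\int_0^1 z'(t)\,dt$$
are both averages of the velocity, one for a point mass and one for Lebesgue measure. The usual contraction argument for the existence of geodesics works verbatim whichever average is prescribed. Prescribing the first gives $\exp_p$, and prescribing the second gives its inverse.

Thus the existence step, which every proof needs, already proves the whole theorem. The later steps of [5], namely a separate dependence estimate, strong differentiability and an inverse function theorem, are not needed. Neither are smoothing, curvature, Grönwall's inequality or invariance of domain.

The ingredients are classical. Solving two-point problems by successive approximation is due to Picard (see [2, Chapter XII, §4]), and Whitehead applied this to geodesics. Lipschitz dependence of a fixed point on a parameter is also standard. Minguzzi remarks in [5, §1.2] that it does not seem easy to obtain a Lipschitz inverse from Whitehead's approach. Treating the initial value and boundary value problems on the same space of curves makes it immediate.

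Section 2 contains the complete proof. Section 3, which is not needed for Theorem 1, recovers the related results of [3] and [5] on totally normal neighborhoods, strong differentiability of $\exp_p$, and sprays.

## 2. Proof of Theorem 1

Write $|\cdot|$ for the Euclidean norm, and also for the induced norm of bilinear maps. Write $\|\cdot\|$ for the supremum norm on $[0,1]$.

Choose a chart in which $p=0$ and whose image contains the closed unit ball $D\subset\mathbb R^n$. The geodesic equation reads
$$x''=F(x,x'),\qquad F(x,u):=-\Gamma_x(u,u),$$
where $\Gamma_x$ is the bilinear map given by the Christoffel symbols at $x$. Choose $K\ge1$ such that $x\mapsto\Gamma_x$ is bounded by $K$ and is $K$-Lipschitz on $D$. The identity
$$\Gamma_x(u,u)-\Gamma_y(w,w)=(\Gamma_x-\Gamma_y)(u,u)+\Gamma_y(u-w,u)+\Gamma_y(w,u-w)$$
gives
$$|F(x,u)-F(y,w)|\le K\rho\,\bigl(|x-y|+2|u-w|\bigr)\qquad(x,y\in D,\ \ |u|,|w|\le\rho\le1).\tag{1}$$

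Put $r=1/(6K)$ and $B=\{a\in\mathbb R^n:|a|<r/2\}$. Let
$$X=\{x\in C^1([0,1],\mathbb R^n):\ x(0)=0,\ \|x'\|\le r\}.$$
This is a complete metric space for the distance $\|x'-y'\|$. For $x,y\in X$ we have $\|x-y\|\le\|x'-y'\|$. In particular, curves in $X$ stay in $D$. So (1) with $\rho=r$ gives
$$\|F(x,x')-F(y,y')\|\le\tfrac12\|x'-y'\|\qquad(x,y\in X).\tag{2}$$

**Lemma.** *Let $\ell$ be either of the two maps $z\mapsto z'(0)$ and $z\mapsto z(1)$. For every $a\in B$ there is exactly one geodesic $x_a\in X$ with $\ell(x_a)=a$. Moreover,*
$$\|x_a'-x_b'\|\le2|a-b|\qquad(a,b\in B).$$

*Proof.* Let $z$ be a $C^2$ curve with $z(0)=0$. Then $\ell(z)$ is an average of values of $z'$, and any two such values differ by at most $\|z''\|$. Hence
$$\|z'\|\le|\ell(z)|+\|z''\|.\tag{3}$$

For $a\in B$ and $x\in X$, let $T_ax$ be the unique $C^2$ curve $z$ with
$$z''=F(x,x'),\qquad z(0)=0,\qquad \ell(z)=a.$$
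It exists and is unique because the first two conditions determine $z$ up to a term $t\mapsto tu$, and $\ell$ takes the value $u$ on that term. The fixed points of $T_a$ are exactly the geodesics $x\in X$ with $\ell(x)=a$.

Applying (3) to $T_ax-T_by$ and using (2), we get
$$\boxed{\ \|(T_ax)'-(T_by)'\|\le|a-b|+\tfrac12\|x'-y'\|.\ }\tag{4}$$
We use this inequality three times.

* Take $b=0$ and $y=0$, so that $T_by=0$. Then $\|(T_ax)'\|\le r/2+r/2$, so $T_a$ maps $X$ into $X$.
* Take $b=a$. Then $T_a$ is a contraction, so it has a unique fixed point $x_a$.
* Take $x=x_a$ and $y=x_b$. Then $\|x_a'-x_b'\|\le2|a-b|$. $\square$

The two cases of the lemma define two maps $E,L:B\to\mathbb R^n$:
$$\begin{aligned}
E(v)&=\text{the endpoint of the geodesic in $X$ with initial velocity }v,\\
L(q)&=\text{the initial velocity of the geodesic in $X$ with endpoint }q.
\end{aligned}$$
By definition $E=\exp_p|_B$. Both maps fix $0$. Both are 2-Lipschitz by the lemma, since $|x(1)-y(1)|$ and $|x'(0)-y'(0)|$ are at most $\|x'-y'\|$.

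For $v,q\in B$ we have
$$E(v)=q\iff L(q)=v,\tag{5}$$
because each side says that some geodesic in $X$ has initial velocity $v$ and endpoint $q$. By continuity, the sets
$$U=\{v\in B:E(v)\in B\},\qquad V=\{q\in B:L(q)\in B\}$$
are open neighborhoods of $0$. By (5), $E$ maps $U$ into $V$, $L$ maps $V$ into $U$, and these two Lipschitz maps are inverse to each other. This proves Theorem 1. $\blacksquare$

The proof gives explicit constants. Both $U$ and $V$ contain the open ball of radius $r/4=1/(24K)$, and
$$\tfrac12|v-w|\le|\exp_p v-\exp_p w|\le2|v-w|\qquad(v,w\in U).$$
After restricting the homeomorphism, we may take $U$ to be that ball.

## 3. Further consequences

We keep the chart and the notation of Section 2.

### Totally normal neighborhoods

An open set $C\subset M$ is *totally normal* if, for each $c\in C$, the map $\exp_c$ is a bi-Lipschitz homeomorphism from a star-shaped open neighborhood of $0\in T_cM$ onto $C$. The next result contains [3, Theorem 4.1]; compare also [5, Theorem 4]. The convexity computation at the end of the proof is Whitehead's [7].

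**Theorem 2.** *Let $0<\delta\le r/8$ and $C=\{c\in\mathbb R^n:|c|<\delta\}$. Then*
$$\Omega=\{(c,v)\in C\times B:\ \exp_c v\in C\}$$
*is open and has star-shaped fibers. The map $(c,v)\mapsto(c,\exp_c v)$ is a bi-Lipschitz homeomorphism from $\Omega$ onto $C\times C$. In particular, $p$ has a basis of totally normal neighborhoods.*

*Proof.* For $c\in C$ and $x\in X$ we have $\|c+x\|\le2r\le1$. So Section 2 applies verbatim with $F(c+x,x')$ in place of $F(x,x')$. For either $\ell$ and each $a\in B$, it gives a unique $x_{c,a}\in X$ such that $c+x_{c,a}$ is a geodesic and $\ell(x_{c,a})=a$.

When two base points $c,d\in C$ are compared, (1) adds the term $Kr|c-d|=|c-d|/6$ to the right sides of (2) and (4). Therefore
$$\|x_{c,a}'-x_{d,b}'\|\le2|a-b|+\tfrac13|c-d|.$$
So the corresponding maps $E_c(v)=\exp_c v-c$ and $L_c(a)$ are jointly Lipschitz on $C\times B$. In particular, $\Omega$ is open.

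For $c,q\in C$ we have $q-c\in B$ and
$$|L_c(q-c)|\le2|q-c|<4\delta\le r/2.$$
By (5) at the base point $c$, the vector $L_c(q-c)$ is therefore the unique $v\in B$ with $\exp_c v=q$. Hence $(c,v)\mapsto(c,\exp_c v)$ is a Lipschitz bijection $\Omega\to C\times C$, with Lipschitz inverse $(c,q)\mapsto(c,L_c(q-c))$.

Finally, let $(c,v)\in\Omega$, and let $\gamma(t)=\exp_c(tv)$, $0\le t\le1$, be its geodesic. Since $\|\gamma\|\le2r\le1/K$,
$$\bigl(\tfrac12|\gamma|^2\bigr)''=|\gamma'|^2+\langle\gamma,F(\gamma,\gamma')\rangle\ge(1-K|\gamma|)\,|\gamma'|^2\ge0.$$
So $|\gamma|^2$ is convex. Both endpoints of $\gamma$ lie in $C$, hence all of $\gamma$ does. Thus $(c,tv)\in\Omega$ for $0\le t\le1$. $\blacksquare$

### Strong differentiability

Minguzzi's theorem that $\exp_p$ is strongly differentiable at $0$ also follows from the lemma, with a linear rate.

**Proposition 3.** *For $v,w\in B$,*
$$|\exp_p v-\exp_p w-(v-w)|\le6K\max(|v|,|w|)\,|v-w|.$$

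*Proof.* Use the lemma with $\ell(z)=z'(0)$. Comparison with $x_0=0$ shows that $x_v$ and $x_w$ have speed at most $\rho:=2\max(|v|,|w|)\le1$. For $z=x_v-x_w$, estimate (1) and the lemma give
$$\|z''\|\le3K\rho\|z'\|\le6K\rho|v-w|.$$
By Taylor's formula, $|z(1)-z'(0)|\le\frac12\|z''\|$, which gives the claim. $\blacksquare$

### Sprays

All three results hold, with the same proofs, for a locally Lipschitz spray. This is an equation $x''=F(x,x')$ with $F$ locally Lipschitz and $F(x,su)=s^2F(x,u)$ for $s\ge0$. Indeed, choose $K\ge1$ such that
$$|F(x,u)-F(y,w)|\le K(|x-y|+|u-w|)\qquad(x,y,u,w\in D).$$
Writing $F(x,u)=\rho^2F(x,u/\rho)$ gives both (1) and $|F(x,u)|\le K|u|^2$. These two bounds and homogeneity are the only properties of $F$ used above.

## References

[1] B.-L. Chen and P. G. LeFloch, *Injectivity radius of Lorentzian manifolds*, Comm. Math. Phys. **278** (2008), 679–713.

[2] P. Hartman, *Ordinary Differential Equations*, Wiley, New York, 1964.

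[3] M. Kunzinger, R. Steinbauer and M. Stojković, *The exponential map of a $C^{1,1}$-metric*, Differential Geom. Appl. **34** (2014), 14–24. arXiv:1306.4776.

[4] E. B. Leach, *A note on inverse function theorems*, Proc. Amer. Math. Soc. **12** (1961), 694–697.

[5] E. Minguzzi, *Convex neighborhoods for Lipschitz connections and sprays*, Monatsh. Math. **177** (2015), 569–625. arXiv:1308.6675.

[6] C. Sämann and R. Steinbauer, *On geodesics in low regularity*, J. Phys. Conf. Ser. **968** (2018), 012010. arXiv:1710.10887.

[7] J. H. C. Whitehead, *Convex regions in the geometry of paths*, Quart. J. Math. Oxford Ser. **3** (1932), 33–42.
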